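# Sharp decay and instability for the Oseen semigroup with Navier slip in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hishida proved $L^q$–$L^r$ decay of the three-dimensional exterior Oseen semigroup with friction $\alpha$ and drift $\eta$ under the condition $\alpha\ge\eta\cdot\nu/2$. We replace this by a necessary and sufficient spectral condition, and verify it under explicit weaker hypotheses that allow full slip with nonzero drift. The resulting estimates are uniform in the friction, include the endpoints $q=1$ and $r=\infty$, and have optimal rates. Some condition is needed: for every $\eta\ne0$ there are arbitrarily small smooth obstacles for which the full-slip semigroup grows exponentially.

## 1. Results

Let $\Omega\subset\mathbb R^3$ be an exterior domain with nonempty $C^{2,1}$ boundary and outward normal $\nu$. Let $P$ be the Helmholtz projection and $Du=\frac12(\nabla u+\nabla u^\top)$. For $\eta\in\mathbb R^3$, real $\alpha\in C^1(\partial\Omega)$ and $1<s<\infty$, define
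$$L_su=-P(\Delta u+\eta\cdot\nabla u),\qquad \operatorname{dom}L_s=\{u\in L^s_\sigma\cap W^{2,s}:\ [2(Du)\nu]_\tau+\alpha u=0\text{ on }\partial\Omega\}.$$
Put $S(t)=e^{-tL}P$ and $R(\lambda)=(\lambda+L)^{-1}P$. We study the estimate
$$\|\nabla^jS(t)f\|_r\le C\,t^{-\frac j2-\frac32(\frac1q-\frac1r)}(1+t)^{(\frac j2-\frac3{2r})_+}\|f\|_q,\qquad t>0.\tag{1.1}$$

### Previous results

The best result I know is Hishida's [H, Theorem 2.2]. It gives (1.1) for $j\in\{0,1\}$, $1<q<\infty$ and $q\le r\le\infty$, with $r<\infty$ if $j=1$, provided
$$\alpha\ge0\quad\text{and}\quad\alpha\ge\tfrac12\eta\cdot\nu\quad\text{on }\partial\Omega.\tag{1.2}$$
For full slip, $\alpha=0$, this forces $\eta=0$, the case of Shimada and Yamaguchi [SY]. The no-slip estimates are due to Iwashita [I] and to Kobayashi and Shibata [KS]. The gradient rate is known to be optimal for the no-slip Stokes semigroup [MS].

Remarks 2.1 and 2.2 of [H] leave open whether $C$ is uniform in $\alpha$ and whether the gradient rate is optimal for $\eta\neq0$. The subsequent paper [HJ] treats a fluid–structure problem without drift, again with constants depending on $\alpha$. For friction-independent estimates in bounded domains, see [AEG].

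### New results

Call $(j,q,r)$ *admissible* if $j\in\{0,1\}$, $1\le q\le r\le\infty$, $q\ne\infty$ and $r\ne1$. For $q=1$, (1.1) is understood for $f\in L^1\cap L^2$. Choose $M\ge1$ with
$$|\eta|\le M,\qquad\alpha\ge-M,\qquad|\nabla_\tau\alpha|\le M(1+|\alpha|).\tag{1.3}$$
This is always possible. For given $\eta$, one $M$ serves all constant frictions $\alpha\in[0,\infty)$.

**Theorem 1 (criterion and optimality).** The following are equivalent.

- **(a)** $-L_6$ has no eigenvalue with $\operatorname{Re}\lambda\ge0$.
- **(b)** The half-plane $\operatorname{Re}\lambda>0$ lies in the resolvent set of $-L_2$, and there is $K$ such that $\|R(\lambda)f\|_6\le K\|f\|_{6/5}$ for all such $\lambda$ and all $f\in L^2\cap L^{6/5}$.
- **(c)** (1.1) holds for all admissible $(j,q,r)$.

In that case $C$ depends only on $\Omega,q,r,M,K$. Moreover, every rate is optimal: for some $c>0$ and all large $t$,
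$$\|\nabla^je^{-tL}\|_{L^q\cap L^2_\sigma,\ \|\cdot\|_q\to\|\cdot\|_r}\ge c\,t^{-\min\{\frac j2+\frac32(\frac1q-\frac1r),\ \frac3{2q}\}}.\tag{1.4}$$
The left side is the supremum of $\|\nabla^je^{-tL}f\|_r/\|f\|_q$ over nonzero $f\in L^q\cap L^2_\sigma$.

**Theorem 2 (explicit conditions and uniformity).** There is $\gamma(\Omega)>0$ such that (a)–(c) hold whenever
$$\|(\tfrac12\eta\cdot\nu-\alpha)_+\|_{L^2(\partial\Omega)}\le\gamma(\Omega).\tag{1.5}$$
If the obstacle is convex, with least principal curvature $\kappa(x)\ge0$, it suffices that
$$\|(\tfrac12\eta\cdot\nu-\alpha-\kappa)_+\|_{L^2(\partial\Omega)}\le\tfrac18.\tag{1.6}$$
In both cases $C$ in (1.1) depends only on $\Omega,q,r,M$.

Under (1.2) the left side of (1.5) vanishes, so Theorem 2 contains Hishida's theorem. For every obstacle and all small $\eta$, it covers every $\alpha\ge0$, including full slip, with a single constant for all constant frictions. For convex obstacles, $|\eta|\operatorname{diam}\partial\Omega\le1/8$ is small enough, since $|\partial\Omega|\le\pi(\operatorname{diam}\partial\Omega)^2$. No such universal threshold exists for general obstacles.

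**Theorem 3 (instability).** For every $\eta\ne0$ and $d>0$ there is a $C^\infty$ obstacle, diffeomorphic to a closed ball and of diameter less than $d$, such that $-L_2$ has a positive eigenvalue for $\alpha=0$ and for all sufficiently small constants $\alpha>0$.

Theorem 3 concerns the linear Oseen operator. I do not decide whether convex obstacles satisfy (a) for all $\eta$ and all $\alpha\ge0$.

## 2. Estimates uniform in the friction

In Sections 2–5 we assume, after a dilation, that the obstacle lies in $B_1$. We write $\Omega_\rho=\Omega\cap B_\rho$. In upper bounds, constants depend on $(\eta,\alpha)$ only through $M$ and, once (b) is assumed, $K$.

### Known facts

**(F1)** $-L_s$ generates an analytic semigroup. This follows from [SS] by the perturbation argument in [H, §2], which does not use the sign of $\alpha$.

By Green's formula, the adjoint of $L_s$ is the operator $\tilde L_{s'}$ with data $(-\eta,\alpha-\eta\cdot\nu)$. These data satisfy (1.3) with a constant depending only on $M$ and $\Omega$. A tilde always refers to them. Resolvents for different $s$ agree for large $\lambda$, by Sobolev embedding and testing against the core of boundedly supported elements of $\operatorname{dom}\tilde L$.

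**(F2)** For $u\in H^1(\Omega)$, $\|u\|_6\le C\|\nabla u\|_2\le C'\|Du\|_2$. See [SSo, Theorem 1.5] or [H, Lemma 5.1].

**(F3)** Let $\operatorname{Re}\lambda\ge1$ and $1<s<\infty$, and put
$$N_U(v,\pi)=|\lambda|\|v\|_{s,U}+|\lambda|^{1/2}\|\nabla v\|_{s,U}+\|\nabla^2v\|_{s,U}+\|\nabla\pi\|_{s,U}.$$
On $U=\mathbb R^3$, or on $U=\mathbb R^3_+$ with zero Dirichlet data, the problem
$$\lambda v-\Delta v+\nabla\pi=F,\qquad\operatorname{div}v=g\tag{2.1}$$
has a unique solution $(v,\nabla\pi)\in W^{2,s}\times L^s$ whenever $F\in L^s$, $g\in W^{1,s}$ and $\|g\|_{-1}<\infty$. It satisfies
$$N_U(v,\pi)\le C\mathcal D,\qquad\mathcal D=\|F\|_s+\|\nabla g\|_s+|\lambda|\|g\|_{-1}.$$
Here $\|g\|_{-1}=\sup\{|\int g\theta|:\theta\in C_c^\infty(\overline U),\ \|\nabla\theta\|_{s'}\le1\}$. This is due to Farwig and Sohr [FS].

**(F4)** Let $P_0$ be the Helmholtz projection on $\mathbb R^3$. The operator $S_0(t)=e^{t(\Delta+\eta\cdot\nabla)}P_0$ is convolution with $\Gamma(x+\eta t,t)$, where, by [So],
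$$|\partial_t^m\nabla^l\Gamma(x,t)|\le C(|x|+\sqrt t)^{-3-l-2m}.$$

**(F5)** On a bounded Lipschitz domain, the Bogovskiĭ operator $\mathbb B:W^{m,s}_0\to W^{m+1,s}_0$ is bounded for $m\ge0$, and $\operatorname{div}\mathbb Bg=g$ if $\int g=0$ [G, §III.3].

The operator $L_2$ is associated with the form
$$\mathfrak a(u,v)=2(Du,Dv)+\int_{\partial\Omega}\alpha\,u\cdot\bar v-(\eta\cdot\nabla u,v)$$
on $V=H^1\cap L^2_\sigma$. We have
$$\operatorname{Re}\mathfrak a(u,u)=2\|Du\|_2^2+\int_{\partial\Omega}(\alpha-\tfrac12\eta\cdot\nu)|u|^2,\qquad|\operatorname{Im}\mathfrak a(u,u)|\le M\|\nabla u\|_2\|u\|_2.\tag{2.2}$$
By (F2) and the trace inequality, $\operatorname{Re}\mathfrak a(u,u)\ge c\|\nabla u\|_2^2-C\|u\|_2^2$. Thus the numerical range lies in a fixed parabolic region, and for some $\Lambda=\Lambda(\Omega,M)$,
$$\|R(\lambda)\|_{L^2\to L^2}\le C/|\lambda|\qquad(\operatorname{Re}\lambda\ge0,\ |\lambda|\ge\Lambda).\tag{2.3}$$

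### The half-space

For $h$ on $\{x_3=0\}$, let $[h]$ be the infimum of $\|\nabla H\|_s+|\lambda|^{1/2}\|H\|_s$ over all extensions $H$ to $\mathbb R^3_+$. Write $v=(v',v_3)$.

**Lemma 4.** Let $a\ge0$ and $\operatorname{Re}\lambda\ge1$. Suppose $(v,\nabla\pi)\in W^{2,s}\times L^s$ solves (2.1) in $\mathbb R^3_+$, with $v_3=0$ and $-\partial_3v'+av'=h$ on the boundary. Then
$$N(v,\pi)+a[v']\le C_s(\mathcal D+[h]).$$

*Proof.* First let $a=0$. The trace theorem, rescaled by $|\lambda|^{1/2}$, gives $w=(w',0)$ with $-\partial_3w'=h$ and $N(w,0)\le C[h]$. Also $\|\operatorname{div}w\|_{-1}\le\|w\|_s$. Reflect $v'-w'$ and $\pi$ evenly and $v_3$ oddly, and apply (F3) on $\mathbb R^3$.

For general $a$, subtract the Dirichlet solution given by (F3). This changes $[h]$ by at most $C\mathcal D$, so we may assume $F=0$ and $g=0$.

Take the tangential Fourier transform and put $\omega=(\lambda+|\xi|^2)^{1/2}$. The component of $\hat v'$ orthogonal to $\xi$ is a multiple of $e^{-\omega x_3}$. The component $\hat v_3$ is a multiple of $e^{-|\xi|x_3}-e^{-\omega x_3}$, and $i\xi\cdot\hat v'=-\partial_3\hat v_3$. With $\Pi=\xi\otimes\xi/|\xi|^2$, it follows that $-\partial_3\hat v'=(\omega+|\xi|\Pi)\hat v'$ on the boundary. Hence
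$$-\partial_3\hat v'=\Big(\frac{\omega}{\omega+a}(I-\Pi)+\frac{\omega+|\xi|}{\omega+|\xi|+a}\Pi\Big)\hat h.$$
This computation is valid when the Fourier transform of the trace of $v'$ lies in $C_c^\infty(\mathbb R^2\setminus\{0\})$.

We have $|\omega+a|\ge|\omega|$, $|\omega+|\xi|+a|\ge|\omega|\ge|\xi|$ and $|\partial_\xi^\beta\omega|\le C_\beta|\omega||\xi|^{-|\beta|}$. So the multiplier satisfies Mikhlin's condition uniformly in $a$ and $\lambda$, and the identity extends to all traces by density and (F3).

Applying the multiplier to extensions of $h$ gives $[\partial_3v']\le C[h]$. The case $a=0$ now bounds $N(v,\pi)$, and $av'=h+\partial_3v'$ bounds $a[v']$. ∎

### The exterior domain

**Lemma 5.** Let $\operatorname{Re}\lambda\ge1$, $u\in\operatorname{dom}L_s$, $\nabla p\in L^s$ and $F=\lambda u-\Delta u+\nabla p$. For $\rho\ge2$,
$$N_{\Omega_\rho}(u,p)\le C\big(\|F\|+|\lambda|^{1/2}\|u\|+\|\nabla u\|+\|p\|\big),\tag{2.4}$$
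where the norms on the right are those of $L^s(\Omega_{\rho+1})$. Also
$$N_\Omega(u,p)\le C\big(\|F\|_s+|\lambda|^{1/2}\|u\|_s+\|\nabla u\|_s+\|p\|_{s,\Omega_3}\big).\tag{2.5}$$

*Proof.* We localize as in [FS]. Take a finite partition of unity $\{\zeta\}$ on $\overline\Omega$. One member vanishes near $\partial\Omega$, and the others are supported in balls of small radius $\delta$ centred on $\partial\Omega$. For (2.4), also cut off the first member between $B_\rho$ and $B_{\rho+1}$. Let $\mathcal R$ be the bracket in the desired estimate plus $\|\nabla u\|_{s,\partial\Omega}+\|p\|_{s,\partial\Omega}$.

Each $g=\operatorname{div}(\zeta u)=u\cdot\nabla\zeta$ has bounded support and mean zero. In
$$\lambda\int g\theta=\int\theta\,\nabla\zeta\cdot(F+\Delta u-\nabla p),$$
subtract from $\theta$ its local mean and integrate by parts once. The Poincaré and trace inequalities give $\|\nabla g\|_s+|\lambda|\|g\|_{-1}\le C_\delta\mathcal R$. Thus (F3) bounds the interior piece by $C_\delta\mathcal R$.

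For a boundary piece, choose coordinates centred at its centre, so that locally $\Omega=\{x_3>\varphi(x')\}$ with $\nabla\varphi(0)=0$. In the variables $(x',x_3-\varphi(x'))$ put
$$v=\zeta\,(u',\,u_3-\nabla\varphi\cdot u'),\qquad\pi=\zeta p.$$
Then $\operatorname{div}v=g$, and $v_3=0$ on the boundary. Since $\varphi\in C^{2,1}$ and $\nabla\varphi=O(\delta)$, the pair solves (2.1) with
$$\mathcal D\le C\delta N(v,\pi)+C_\delta\mathcal R.$$
With $a=\alpha(0)_+$, the Navier condition becomes
$$-\partial_3v'+av'=h:=-(\alpha-\alpha(0))v'+b_1\nabla v+b_0u.$$
Here $b_1(0)=0$ and $b_1$ has Lipschitz constant at most $C$. The coefficient $b_0$ is supported in the patch and has Lipschitz norm at most $C_\delta$. By (1.3) and Gronwall's inequality, $\alpha$ has Lipschitz constant at most $C(1+a)$ on the doubled patch.

If $\beta(0)=0$, $\beta$ has Lipschitz constant $A$, and $w$ is supported in $|x'|\le\delta$, then
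$$[\beta w]\le CA\delta^{1/s}[w].$$
Indeed, cut $\beta$ off in $B_{2\delta}$, multiply it by an extension $H$ of $w$, and use $\|H\|_{s,\{0<x_3<2\delta\}}\le C\delta^{1/s}\|H\|_{W^{1,s}}$. Consequently
$$[h]\le C\delta^{1/s}\big(N(v,\pi)+a[v']\big)+C_\delta\mathcal R.$$
For small $\delta=\delta(\Omega,M,s)$, Lemma 4 gives $N(v,\pi)\le C_\delta\mathcal R$. Sum the pieces. The two boundary terms in $\mathcal R$ are absorbed using $\|w\|_{s,\partial\Omega}\le\epsilon\|\nabla w\|_{s,\Omega_2}+C_\epsilon\|w\|_{s,\Omega_2}$. ∎

**Lemma 6.** (i) Estimate (1.1) holds for $0<t\le1$ and all admissible exponents.

(ii) If $u=S(t)f$ with $f\in L^2$ and $t>0$, then for $\rho\ge2$,
$$\|u\|_{W^{1,\infty}(\Omega_\rho)}\le C\sum_{k=0}^2\|L^ku\|_{2,\Omega_{\rho+3}}.$$

*Proof.* (i) Let $f=(\lambda+L_s)u$ and $F=f+\eta\cdot\nabla u$. Normalize the pressure by $\int_{\Omega_3}p=0$.

For $g\in C_c^\infty(\Omega_3)$ of mean zero, put $\nabla\theta=(I-P)\mathbb Bg$. Then $\Delta\theta=g$ and $\partial_\nu\theta=0$, so Neumann regularity gives $\|\nabla\theta\|_{W^{1,s'}}\le C\|g\|_{s'}$. Since $(u,\nabla\theta)=0$ and $\Delta u=-\operatorname{curl}\operatorname{curl}u$,
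$$|(p,g)|=|(\nabla p,\nabla\theta)|\le|(F,\nabla\theta)|+\int_{\partial\Omega}|\operatorname{curl}u||\nabla\theta|.$$
Hence $\|p\|_{s,\Omega_3}\le C(\|F\|_s+\|\nabla u\|_{s,\partial\Omega})$. Inserting this in (2.5) and absorbing lower-order terms gives
$$N_\Omega(u,p)\le C\|f\|_s\qquad\text{for }\operatorname{Re}\lambda\ge\lambda_0(\Omega,M,s).$$
By (F1) this half-plane meets the resolvent set, so the a priori bound shows that it lies in the resolvent set. Therefore
$$\|S(t)f\|_s+t\|S(t)f\|_{W^{2,s}}\le C\|f\|_s\qquad(0<t\le1).$$
The Gagliardo–Nirenberg inequalities and the semigroup property give (i) for $q>1$. For $q=1$, dualize the $L^{s'}\to L^\infty$ bound for $\tilde S(t)$ and use the semigroup property again.

(ii) Let $w\in\operatorname{dom}L_2$ and $-\Delta w-\eta\cdot\nabla w+\nabla p=Lw$, with $p$ of mean zero on $\Omega_{\rho+1}$. By (F5), $\|p\|_2\le C(\|Lw\|_2+\|\nabla w\|_2)$ on that set.

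Apply (2.4) with $s=2$ and $\lambda=1$. On $\Omega_\rho$, the term $\nabla w$ on the right is absorbed by interpolation. On $B_{\rho+1}\setminus B_\rho$, it is controlled by interior regularity for
$$\Delta(\Delta+\eta\cdot\nabla)w=\operatorname{curl}\operatorname{curl}Lw.$$
This gives
$$\|w\|_{H^2(\Omega_\rho)}+\|\nabla p\|_{2,\Omega_\rho}\le C\big(\|w\|_{2,\Omega_{\rho+2}}+\|Lw\|_{2,\Omega_{\rho+2}}\big).$$
Use this with radius $\rho+1$ for $w=u$ and $w=Lu$. By Sobolev embedding, it bounds the right side of (2.4) for $u$ with $s=6$ and $\lambda=1$. Finally $W^{2,6}\subset W^{1,\infty}$. ∎

## 3. Local decay

Assume (b). By duality, (b) also holds for $\tilde L$. Let $\|T\|_\rho$ denote the $L^2$ operator norm of $1_{\Omega_\rho}T1_{\Omega_\rho}$.

Fix $\phi\in C_c^\infty(B_2)$ equal to $1$ near $\overline{B_1}$. With $\mathbb B$ taken on $\{1<|x|<2\}$, put
$$Qv=\phi v-\mathbb B(v\cdot\nabla\phi).$$
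Then $Q:H^m(B_2)\to H^m_0(B_2)$ is bounded, $Qv=v$ in $B_1$, and $Q$ preserves solenoidality.

**Proposition 7.** If $f\in L^2$ is supported in $\Omega_\rho$, with $\rho\ge2$, then
$$\|S(t)f\|_{W^{1,\infty}(\Omega_\rho)}\le Ct^{-3/2}\|f\|_1\qquad(t\ge1).$$

*Proof.* In Steps 1 and 2, let $\operatorname{Re}\lambda>0$ and $|\lambda|\le\Lambda+2$.

*Step 1: the free resolvent.* Let $R_0(\lambda)=(\lambda-\Delta-\eta\cdot\nabla)^{-1}P_0$. We claim that, as a map from $H^{-2}$ distributions supported in $\overline{B_\rho}$ to $H^2(B_\rho)$,
$$\|R_0^{(k)}(\lambda)\|\le C|\lambda|^{1/2-k}\qquad(k=1,2).\tag{3.1}$$
Split $R_0^{(k)}=\int_0^\infty(-t)^ke^{-\lambda t}S_0(t)\,dt$ smoothly into parts supported in $t\le2$ and $t\ge1$. The first is a Fourier multiplier bounded by $C(1+|\xi|)^{-4}$.

For bounded $x$ and $t\ge1$ we have $|x+\eta t|+\sqrt t\ge c(|\eta|t+\sqrt t)$. So (F4) gives $\|\partial_t^mS_0(t)\|\le Ct^{-3/2-m}$ in the present norm. In the second part, estimate the integral over $t\le1/|\lambda|$ directly, and integrate by parts twice on $t\ge1/|\lambda|$. Each term is $O(|\lambda|^{1/2-k})$.

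*Step 2: a factorization of $R'$.* The following identity is in the spirit of Vodev's resolvent identity in scattering theory. Let $E$ be extension by zero, so that $E^*$ is restriction to $\Omega$. Define $X(\lambda):H^2(\mathbb R^3)\to L^2(\Omega)$ by
$$X(\lambda)=E^*(I-Q)+R(\lambda)E^*(\lambda-\Delta-\eta\cdot\nabla)Q.$$
For $f\in L^2(\mathbb R^3)$ and $v=R_0f$, the field $E^*(I-Q)v$ lies in $\operatorname{dom}L_2$. Since $PE^*P_0=PE^*$,
$$(\lambda+L)E^*(I-Q)v=PE^*\big[f-(\lambda-\Delta-\eta\cdot\nabla)Qv\big].$$
Thus $RE^*=XR_0$. The adjoint of the same identity for $\tilde L$ is $ER=R_0Y$, where $Y(\lambda)=\tilde X(\bar\lambda)^*$. Therefore
$$R'=-RE^*ER=-XR_0^2Y=XR_0'Y.\tag{3.2}$$

The restriction of $Xv$ to $\Omega_\rho$ depends only on $v|_{B_\rho}$. By (b), $\|R\|_\rho\le C$. Hence, as maps $H^2(B_\rho)\to L^2(\Omega_\rho)$,
$$\|X\|\le C,\qquad\|X'\|\le C(1+\|R'\|_\rho).$$
By duality, $Y$ and $Y'$ obey the same bounds as maps from $L^2(\Omega_\rho)$ to $H^{-2}$ distributions supported in $\overline{B_\rho}$. Now (3.1), (3.2) and the derivative of (3.2) give successively
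$$\|R'(\lambda)\|_\rho\le C|\lambda|^{-1/2},\qquad\|R''(\lambda)\|_\rho\le C|\lambda|^{-3/2}.\tag{3.3}$$

*Step 3: inversion.* The growth bound of an analytic semigroup equals its spectral bound. So for $0<\sigma\le1$, $\lambda=\sigma+i\tau$ and $k\ge0$, in the sense of distributions on $t>0$,
$$\partial_t^kS(t)=\frac{e^{\sigma t}}{2\pi}\int_{\mathbb R}e^{i\tau t}\lambda^kR(\lambda)\,d\tau.$$
Take $\chi\in C_c^\infty(-\Lambda-1,\Lambda+1)$ equal to $1$ on $[-\Lambda,\Lambda]$. By (2.3), $\|R^{(m)}(\lambda)\|\le C_m|\lambda|^{-1-m}$ on the support of $1-\chi$. Repeated integration by parts shows that this part of the integral is $O(t^{-2})$ for $t\ge1$.

For $w(\tau)=\chi(\tau)\lambda^kR(\lambda)$, (3.3) gives $\|w'\|_\rho\le C|\tau|^{-1/2}$ and $\|w''\|_\rho\le C|\tau|^{-3/2}$. Write
$$\int e^{i\tau t}w\,d\tau=\frac it\int e^{i\tau t}w'\,d\tau.$$
The region $|\tau|\le1/t$ contributes $O(t^{-3/2})$. So does its complement, after one more integration by parts. All bounds are uniform in $\sigma$. Letting $\sigma\to0$ gives, for every $k$ and $\rho$,
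$$\|\partial_t^kS(t)\|_\rho\le Ct^{-3/2}\qquad(t\ge1).$$

The same holds for $\tilde S$. By Lemma 6(ii), $\partial_t^k\tilde S(t):L^2(\Omega_\rho)\to L^\infty(\Omega_\rho)$ has norm $O(t^{-3/2})$. By duality, so does $\partial_t^kS(t):L^1(\Omega_\rho)\to L^2(\Omega_\rho)$. A second application of Lemma 6(ii) finishes the proof. ∎

## 4. Proof of Theorem 1

### (b) implies (c)

We use a dual form of the cut-off method of [I, KS]. By Lemma 6 it suffices to treat $t\ge1$ and $f\in C_c^\infty(\Omega)$. Put
$$a=\min\Big\{\frac32,\ \frac j2+\frac3{2r'}\Big\},\qquad b=\frac3{2q}.$$
The required rate is $t^{3/2-a-b}$.

Let $k_b(t)=t^{-3/4}$ for $t\le1$ and $k_b(t)=t^{-b}$ for $t\ge1$. For any $a,b\in[0,\frac32]$ and $t\ge1$,
$$\int_0^tk_b(t-\tau)(1+\tau)^{-a}d\tau\le Ct^{3-a-b}\int_0^tk_{3/2}(t-\tau)(1+\tau)^{-3/2}d\tau\le Ct^{3/2-a-b}.\tag{4.1}$$

Let $g\in C_c^\infty(\{|x|>\rho+1\})$ with $\rho\ge2$, let $|\beta|\le1$, and put $v(t)=S_0(t)\partial^\beta g$. For $1\le s<\infty$ and $t\ge0$,
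$$\|v(t)\|_{H^3(B_\rho)}+\|\partial_tv(t)\|_{H^3(B_\rho)}\le C(1+t)^{-\frac{|\beta|}2-\frac3{2s}}\|g\|_s.\tag{4.2}$$
This follows from (F4) and Hölder's inequality. For $t\le1/(2M)$ one uses $|x-y+\eta t|\ge|x-y|/2\ge1/2$.

Put $\mathcal O=\partial_t-\Delta-\eta\cdot\nabla$. The field $w=(I-Q)v$ solves $w'+Lw=-P\mathcal OQv$, with $w(0)=P(\partial^\beta g-Qv(0))$. Duhamel's formula gives
$$S(t)\partial^\beta g=v(t)-Qv(t)+S(t)Qv(0)+\int_0^tS(t-\tau)\mathcal OQv(\tau)\,d\tau.\tag{4.3}$$

*Near the obstacle.* Split $f$ smoothly into a part supported in $B_5$ and a part $g$ supported in $\{|x|>4\}$. Proposition 7 handles the first part.

For $h$ supported in $\overline{B_2}$, Lemma 6(i) and Proposition 7 give $\|S(t)h\|_{W^{1,\infty}(\Omega_3)}\le Ck_{3/2}(t)\|h\|_6$. So (4.1)–(4.3), with $\beta=0$, $\rho=3$ and $s=q$, handle $g$. Together with Lemma 6(i), this yields
$$\|S(t)f\|_{W^{1,\infty}(\Omega_3)}\le Ct^{-b}\|f\|_q\quad(t\ge1),\qquad\|S(t)f\|_{2,\Omega_3}\le Ck_b(t)\|f\|_q\quad(t>0).\tag{4.4}$$

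*Away from the obstacle.* Let $g\in C_c^\infty(\{|x|>3\})$, $|\beta|=j$ and $v=\tilde S_0\partial^\beta g$. Pairing (4.3) for $\tilde S$ with $f$ gives
$$(S(t)f-S_0(t)f,\partial^\beta g)=-(f,Qv(t))+(S(t)f,Qv(0))+\int_0^t\big(S(t-\tau)f,\tilde{\mathcal O}Qv(\tau)\big)d\tau.$$
Use (4.4), and (4.2) with $\rho=2$ and $s=r'$. Taking the supremum over $g$, we get
$$\|\nabla^j(S(t)-S_0(t))f\|_{r,\{|x|>3\}}\le C\Big(t^{-a}+t^{-b}+\int_0^tk_b(t-\tau)(1+\tau)^{-a}d\tau\Big)\|f\|_q.\tag{4.5}$$
By (4.1), the right side is at most $Ct^{3/2-a-b}\|f\|_q$. The free term $\nabla^jS_0(t)f$ satisfies the heat-semigroup estimate for all admissible exponents. With (4.4), this proves (c) and the stated dependence of $C$.

### (c) implies (a)

If $-L_6u=\lambda u$, then $e^{t\operatorname{Re}\lambda}\|u\|_\infty\le Ct^{-1/4}\|u\|_6$ for all $t>0$. For $\operatorname{Re}\lambda\ge0$ this forces $u=0$.

### (a) implies (b)

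Fix a large real $\mu$, and let $\operatorname{Re}\lambda>0$. By (2.2) and (F2), the form $\lambda(\cdot,\cdot)+\mathfrak a$ is coercive on $V$ up to a compact boundary term. It is therefore Fredholm of index zero.

An element of its kernel lies in $L^6_\sigma$ and satisfies $u=(\mu-\lambda)R(\mu)u$. Hence $u\in\operatorname{dom}L_6$ and $(\lambda+L_6)u=0$, so $u=0$. Thus $\lambda$ lies in the resolvent set of $-L_2$.

Suppose the bound in (b) fails. By (F2) there are $u_n=R(\lambda_n)f_n$ with $\operatorname{Re}\lambda_n>0$, $\|\nabla u_n\|_2=1$ and $\|f_n\|_{6/5}\to0$. By (2.2),
$$\operatorname{Re}\lambda_n\|u_n\|_2^2+c\le C\|u_n\|_{2,\partial\Omega}^2+o(1),\qquad|\operatorname{Im}\lambda_n|\,\|u_n\|_2^2\le M\|u_n\|_2+o(1).$$
A subsequence converges weakly in $L^6_\sigma$ and in $H^1(\Omega_2)$ to some $u$. The first inequality and compactness of the trace give $u\ne0$. Thus $\liminf\|u_n\|_2>0$, and the two inequalities bound $\lambda_n$.

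We may assume $\lambda_n\to\lambda$ with $\operatorname{Re}\lambda\ge0$. Passing to the limit in
$$u_n=R(\mu)f_n+(\mu-\lambda_n)R(\mu)u_n$$
gives $u=(\mu-\lambda)R(\mu)u$. This contradicts (a).

### Optimality

We place the datum upstream, so that it reaches the obstacle at time $t$.

Choose $y_0$ with $|y_0|=3$ and $y_0\cdot\eta\ge0$. Choose a solenoidal $g\in C_c^\infty(B_1(y_0))$ such that $U=e^\Delta g$ has $U(0)\ne0$. This is possible because $e^{-|y|^2/4}e_1$ is not a gradient on any ball. For $t\ge1$ put
$$f_t(x)=g\big((x-\eta t)/\sqrt t\big),\qquad u_t=S(t)f_t.$$
Then $f_t\in C_{c,\sigma}^\infty(\Omega)$, $\|f_t\|_q=t^{3/(2q)}\|g\|_q$ and $S_0(t)f_t=U(\cdot/\sqrt t)$.

Apply (4.5) with $(j,q,r)=(0,2,6)$. Here $a=5/4$ and $b=3/4$, so the bracket is $O(t^{-3/4})$. Hence
$$\|u_t-U(\cdot/\sqrt t)\|_{6,\{|x|>3\}}\le C_0\qquad(t\ge1).\tag{4.6}$$
In particular $u_t(\sqrt t\,\cdot)\to U$ in $L^6_{\rm loc}(\mathbb R^3\setminus\{0\})$. Lower semicontinuity of norms gives, for large $t$,
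$$\|\nabla^ju_t\|_r\ge ct^{-j/2+3/(2r)}.$$
This proves (1.4) if $j=0$ or $r\le3$.

Now let $j=1$ and $r>3$. Fix $\rho$ with $|U(0)|\,|B_\rho\setminus B_3|^{1/6}\ge C_0+2$. By (4.6), $\|u_t\|_{6,\Omega_\rho}\ge1$ for large $t$. No nonzero constant vector is tangent to all of $\partial\Omega$. So the Poincaré–Sobolev inequality for tangential fields gives
$$1\le C\|\nabla u_t\|_{2,\Omega_\rho}\le C'\|\nabla u_t\|_r.$$
Dividing by $\|f_t\|_q$ proves (1.4). ∎

**Remark.** Under the no-slip condition, (b) follows from the energy identity, and (F3) replaces Lemma 4. The same proof then shows that the Kobayashi–Shibata rates are optimal for every $\eta$.

## 5. Proof of Theorem 2

It suffices to prove $\operatorname{Re}\mathfrak a(u,u)\ge c(\Omega)\|\nabla u\|_2^2$ on $V$. The Lax–Milgram lemma and (F2) then give (b) with $K=K(\Omega)$.

By (F2) and the trace theorem, there is $\gamma(\Omega)>0$ with $\gamma\|u\|_{4,\partial\Omega}^2\le\|Du\|_2^2$. Under (1.5), Hölder's inequality and (2.2) give $\operatorname{Re}\mathfrak a(u,u)\ge\|Du\|_2^2$, as required.

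Now let the obstacle be convex. The identity in [H, Lemma 5.2], attributed there to Jin, expresses $2\|Du\|_2^2-\|\nabla u\|_2^2$ as the boundary integral of the second fundamental form evaluated at $u$. It extends to $V$ by density, and gives
$$2\|Du\|_2^2\ge\|\nabla u\|_2^2+\int_{\partial\Omega}\kappa|u|^2.$$

Let $0\le w\in C_c^1(\overline\Omega)$. From each point of $\Omega$, at least one of the two rays parallel to a given axis misses the obstacle. So Gagliardo's proof of the Sobolev inequality applies, and gives
$$\|w\|_{3/2}\le\prod_i\|\partial_iw\|_1^{1/3}\le3^{-1/2}\|\nabla w\|_1.$$
The distance $d$ to the obstacle satisfies $\Delta d\ge0$. Integrating $\operatorname{div}(w\nabla d)$ gives $\int_{\partial\Omega}w\le\|\nabla w\|_1$.

Taking $w=|u|^4$ and using density, we obtain
$$\|u\|_6\le\tfrac4{\sqrt3}\|\nabla u\|_2,\qquad\|u\|_{4,\partial\Omega}^4\le4\|u\|_6^3\|\nabla u\|_2\le50\|\nabla u\|_2^4.$$
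Thus (1.6) implies $\operatorname{Re}\mathfrak a(u,u)\ge(1-\sqrt{50}/8)\|\nabla u\|_2^2$. ∎

## 6. Proof of Theorem 3

Inside a spheroid, rigid rotation is a neutral mode. We show that slightly bending the spheroid makes this mode unstable. We then connect the cavity to the exterior through a small hole.

In this section all fields are real, $\alpha=0$, and $\eta=-2\varepsilon e_1$ with $\varepsilon>0$ small. For a domain $U$, let $V(U)$ be the space of solenoidal $H^1$ fields tangent to $\partial U$. Since $\partial_1u=2(Du)e_1-\nabla u_1$, the form on $V(U)$ is
$$\mathfrak a_U(u,v)=2(Du,Dv)_U+2\varepsilon(\partial_1u,v)_U=2(Du,Dv)_U+4\varepsilon((Du)e_1,v)_U.\tag{6.1}$$

### Step 1. The cavity

Put
$$\psi=(x_1-\varepsilon x_3^2)^2+x_2^2+7x_3^2,\qquad G=G_\varepsilon=\{\psi<1\}.$$
Then $G=\Phi(G_0)$ for the volume-preserving map $\Phi(x)=x+\varepsilon x_3^2e_1$. The vector $n_0=(x_1,x_2,7x_3)$ is normal to $\partial G_0$. Define the solenoidal fields
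$$z=(-x_2,x_1,0),\qquad h=-x_3^2e_2,\qquad y=\tfrac16\big(-4x_1x_2,\ 5x_1^2+x_2^2-7x_3^2-1,\ 2x_2x_3\big).$$
Direct calculation shows that $z_\varepsilon:=z+\varepsilon h\in V(G)$, and that
$$6\,y\cdot n_0=x_2(x_1^2+x_2^2+7x_3^2-1),\qquad D(y-h)=\tfrac12(e_1\otimes z+z\otimes e_1)+\tfrac13x_2I.\tag{6.2}$$
In particular $y\in V(G_0)$. Its push-forward $y_\varepsilon$ under $\Phi$ lies in $V(G)$, and $\|y_\varepsilon-y\|_{H^1(G)}=O(\varepsilon)$.

Let $\ell(u)=(u,z_\varepsilon)_G/\|z_\varepsilon\|_{2,G}^2$. For $u\in H^1(G)$ tangent to $\partial G\cap\{x_3<0\}$, we have, uniformly for small $\varepsilon$,
$$\|u\|_{H^1(G)}\le C\big(\|Du\|_{2,G}+|\ell(u)|\big).\tag{6.3}$$
Otherwise, pull back a violating sequence with $\varepsilon\to0$ by $\Phi$, and apply Korn's second inequality on $G_0$. The limit is a nonzero rigid motion $A+B\times x$, orthogonal to $z$ and tangent to the lower half of $\partial G_0$. By analyticity it is tangent to all of $\partial G_0$. The odd and even parts of $(A+B\times x)\cdot n_0=0$ give $A=0$ and $B\parallel e_3$. So the limit is a multiple of $z$, a contradiction.

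### Step 2. Reduction to a scalar equation

We use a Lyapunov–Schmidt reduction. Let $U$ be $G$ or a smooth exterior domain containing $G$, and suppose that
$$\mathfrak a_U(u,u)\ge\|Du\|_{2,U}^2-C\ell(u)^2\qquad(u\in V(U)).\tag{6.4}$$
For $U=G$ and small $\varepsilon$, this follows from (6.1) and (6.3).

For $\lambda>0$, and also for $\lambda=0$ if $U=G$, the form $\lambda(\cdot,\cdot)+\mathfrak a_U$ is coercive on $\ker\ell$. So there are a unique $u_\lambda\in V(U)$ and a unique number $F_U(\lambda)$ with
$$\ell(u_\lambda)=1,\qquad\lambda(u_\lambda,v)_U+\mathfrak a_U(u_\lambda,v)=F_U(\lambda)\ell(v)\quad\text{for all }v\in V(U).\tag{6.5}$$
The function $F_U$ is continuous. Taking $v=u_\lambda$ gives $F_U(\lambda)\ge c\lambda-C$. Consequently, **if $F_U$ is negative somewhere, it has a positive zero, and this zero is an eigenvalue of $-L_2$ on $U$.**

### Step 3. $F_G(0)<0$ for small $\varepsilon$

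Write $\mathfrak d(u,v)=2(Du,Dv)_G$ and $u=u_0=z_\varepsilon+w$, where $\ell(w)=0$. Since $Dz_\varepsilon=\varepsilon Dh$, testing (6.5) with $w$ gives $\|w\|_{H^1}=O(\varepsilon)$. Hence $\|Du\|_2=O(\varepsilon)$.

For $v\in\ker\ell$, (6.5) says $\mathfrak d(u,v)=-4\varepsilon((Du)e_1,v)$. Also $\mathfrak d(u,z_\varepsilon)=O(\varepsilon^2)$. Thus
$$|\mathfrak d(u,v)|\le C\varepsilon^2\|v\|_2\qquad\text{for all }v\in V(G).$$
Taking $v=w$ and $v=y_\varepsilon$ yields
$$\mathfrak d(u,w)=O(\varepsilon^3),\qquad\mathfrak d(u,y)=O(\varepsilon^2).$$
By (6.2) and $\operatorname{div}u=0$, we have $2((Du)e_1,z)=\mathfrak d(u,y-h)$. Moreover $\varepsilon Dh=D(u-w)$. Therefore
$$\begin{aligned}
F_G(0)=\mathfrak a_G(u,u)&=\mathfrak d(u,u)+4\varepsilon((Du)e_1,z)+O(\varepsilon^3)\\
&=\mathfrak d(u,u)+2\varepsilon\,\mathfrak d(u,y)-2\,\mathfrak d(u,u-w)+O(\varepsilon^3)\\
&=-\mathfrak d(u,u)+O(\varepsilon^3).
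\end{aligned}$$

It remains to show that $\mathfrak d(u,u)\ge c\varepsilon^2$. Otherwise, along a sequence $\varepsilon\to0$, the fields $\varepsilon^{-1}w\circ\Phi$ converge weakly in $H^1(G_0)$ to a tangential field $w_0$ with $D(h+w_0)=0$. Then, for some vectors $A$ and $B$,
$$-x_2x_3^2=h\cdot n_0=(A+B\times x)\cdot n_0\quad\text{on }\partial G_0.$$
Taking odd parts gives $-x_2x_3^2=A\cdot n_0$. Evaluating on the three axes gives $A=0$, which is impossible.

Fix such a small $\varepsilon$, and fix $\lambda_1>0$ with $F_G(\lambda_1)<0$.

### Step 4. The obstacle

Let $x_*$ be the highest point of $\partial G$, where the normal is $e_3$. Put $\varrho=|x-x_*|$. Take a smooth nondecreasing function $\chi$ with $\chi(1)=0<\chi'(1)$ and $\chi=1$ on $[2,\infty)$. For small $\delta>0$ define
$$\Psi=(\psi-1-\delta^2)^2-\delta^4\chi(\varrho/\delta),\qquad\Omega=\Omega^\delta=\{\Psi>0\}.$$
The obstacle $\{\Psi\le0\}$ lies in the shell $\Sigma=\{1\le\psi\le1+2\delta^2\}\subset B_2$. It coincides with $\Sigma$ where $\varrho\ge2\delta$, and it misses $\{\varrho<\delta\}$.

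On $\Sigma\cap\{\delta/2\le\varrho\le2\delta\}$ we have $e_3\cdot\nabla\varrho=O(\delta)$, so $\nabla\psi$ and $\nabla\varrho$ are independent there. It follows that $\nabla\Psi\ne0$ on $\{\Psi=0\}$. The obstacle is a shell with one hole and a rounded rim, that is, a smooth thickened disc. It is diffeomorphic to a closed ball, and $\Omega$ is connected.

Write $\Omega=G\cup\mathcal N\cup W$, where $\mathcal N=\Omega\cap\Sigma\subset B_{2\delta}(x_*)$ and $W=\{\psi>1+2\delta^2\}$.

### Step 5. (6.4) holds on $\Omega^\delta$, uniformly for small $\varepsilon$ and $\delta$

We first prove that
$$\|u\|_{2,\Omega\cap B_4}\le C\big(\|Du\|_{2,\Omega}+|\ell(u)|\big)\qquad(u\in V(\Omega)).\tag{6.6}$$
On $G$ this follows from (6.3). On $W$ and $\mathcal N$ we use the identity
$$\xi\cdot u(x)=\xi\cdot u(x+t\xi)-\int_0^t\xi\cdot Du(x+\tau\xi)\xi\,d\tau.\tag{6.7}$$
The resulting inequalities are proved for smooth fields of bounded support and extend to $H^1$ by density.

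For small $\varepsilon$, the complement of $W$ is convex. So from each $x\in W$ there is a hemisphere of rays contained in $W$. Averaging (6.7) over them, with $t=\infty$, gives
$$|u(x)|\le C\int_W|Du(x')|\,|x-x'|^{-2}dx'.$$
The Hardy–Littlewood–Sobolev inequality yields $\|u\|_{6,W}\le C\|Du\|_{2,W}$.

For $x\in\mathcal N$, choose the sign for which $\pm(\psi(x)-1-\delta^2)\ge0$. Let $\Xi_x$ be the set of unit vectors with $\pm\xi_3\ge\frac12$ which, if $\varrho(x)\ge\delta/2$, also satisfy $\xi\cdot\nabla\varrho(x)\le-\frac12$. By the near-orthogonality in Step 4, $\Xi_x$ contains a spherical cap of fixed size.

For $\xi\in\Xi_x$, the function $\pm\psi(x+t\xi)$ increases at a rate bounded below on a fixed interval $[0,t_0]$, with $t_0\le1$. The segment therefore leaves $\Sigma$ within time $O(\delta^2)$ and does not return. Until it leaves, either $\varrho\le\varrho(x)$ or $\varrho<\delta$, so $\Psi$ stays positive. Hence the segment lies in $\Omega$, and its second half lies in $G\cup(W\cap B_4)$.

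Averaging (6.7) over $\xi\in\Xi_x$ and $t\in[t_0/2,t_0]$ gives
$$|u(x)|^2\le C\int_{S^2}\int_0^{t_0}\big(1_{G\cup(W\cap B_4)}|u|^2+1_\Omega|Du|^2\big)(x+t\xi)\,dt\,d\xi.$$
Integrating over $x\in\mathcal N$ completes the proof of (6.6).

Now take $\zeta\in C_c^\infty(B_4)$ equal to $1$ on $B_3$. For $u\in V(\Omega)$, integration by parts gives
$$(\partial_1u,u)_\Omega=\int_\Omega\Big(2\zeta\,(Du)e_1\cdot u+u_1\,u\cdot\nabla\zeta+\tfrac12|u|^2\partial_1\zeta\Big).$$
By (6.6), its modulus is at most $C(\|Du\|_2^2+\ell(u)^2)$, with $C$ independent of $\varepsilon$ and $\delta$. So (6.1) gives (6.4), provided $\varepsilon$ was fixed small enough.

### Step 6. Closing the hole

The fields in $V(G)$ that vanish near $x_*$ are dense in $V(G)$. To see this, let $\zeta_\rho$ vanish for $\varrho\le\rho$ and equal $1$ for $\varrho\ge2\rho$, with $|\nabla\zeta_\rho|\le C/\rho$. Put $A_\rho=G\cap\{\rho<\varrho<2\rho\}$. For $v\in V(G)$,
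$$\||v|\,|\nabla\zeta_\rho|\|_2\le C\|v\|_{6,A_\rho}\to0.$$
After dilation the sets $A_\rho$ are uniformly Lipschitz and tend to a half-annulus, so their Bogovskiĭ constants are bounded. Hence $\zeta_\rho v-\mathbb B_{A_\rho}(v\cdot\nabla\zeta_\rho)\to v$ in $V(G)$.

The zero extension of a field vanishing near $x_*$ lies in $V(\Omega^\delta)$ for small $\delta$. Fix one such field $v_*$ with $\ell(v_*)=1$.

Let $u^\delta$ and $F^\delta=F_{\Omega^\delta}(\lambda_1)$ be given by (6.5). Testing with $u^\delta$ and with $v_*$, and using (6.3) and (6.4), gives
$$\|Du^\delta\|_2^2-C\le F^\delta\le C\|u^\delta\|_{H^1(G)}\le C(\|Du^\delta\|_2+1).$$
So along a sequence $\delta\to0$, we have $F^\delta\to F_*$ and $u^\delta|_G\rightharpoonup u$ in $H^1(G)$.

The limit lies in $V(G)$ and has $\ell(u)=1$. It satisfies (6.5) on $G$, with constant $F_*$, for all test fields vanishing near $x_*$. By density it does so for all test fields. Uniqueness gives $F_*=F_G(\lambda_1)<0$.

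Hence $F_{\Omega^\delta}(\lambda_1)<0$ for some small $\delta$, and Step 2 gives a positive eigenvalue.

On this fixed domain, adding a constant friction $\alpha\ge0$ preserves (6.4) and changes $F_\Omega(\lambda_1)$ continuously. So a positive eigenvalue exists for all small $\alpha$ as well.

Finally, given $\eta\ne0$, rotate the example and dilate it by the factor $2\varepsilon/|\eta|$. The drift becomes $\eta$, and the obstacle has diameter at most $8\varepsilon/|\eta|$. Since $\varepsilon$ can be arbitrarily small, Theorem 3 follows. ∎
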